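# A short proof of Bertoin's reinforced Donsker theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin showed that the empirical process of a linearly reinforced uniform sample has a phase transition at reinforcement parameter $p=1/2$. We prove his theorem in full from two short lemmas. The empirical process $S_n(x)$, suitably normalised, is a martingale both in the sample size $n$ and in the space variable $x$. The first martingale gives the Gaussian limits. The second gives one maximal inequality, which supplies the uniformity in $x$ in all three regimes. The proof uses no theory of exchangeable increments, no results on random trees and no continuous-time embedding, and it does not quote any central limit theorem.

## 1. Introduction

### The theorem

Fix $p\in[0,1)$. Simon's algorithm [14] produces random labels $J_1,J_2,\dots$ as follows. Set $J_1=1$. Given $J_1,\dots,J_n$, with probability $p$ let $J_{n+1}=J_i$ for a uniformly chosen $i\le n$. Otherwise let $J_{n+1}$ be the smallest positive integer not yet used.

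Let $U_1,U_2,\dots$ be i.i.d. uniform on $[0,1]$ and independent of the labels. The reinforced sample is $\hat U_n=U_{J_n}$. Put
$$N_j(n)=\#\{i\le n: J_i=j\},\qquad e_j(x)=\mathbf 1_{\{U_j\le x\}}-x,$$
and
$$S_n(x)=\sum_{i=1}^n\big(\mathbf 1_{\{\hat U_i\le x\}}-x\big)=\sum_{j=1}^n N_j(n)\,e_j(x),\qquad 0\le x\le 1. \tag{1}$$
The reinforced empirical process is $\hat G_n=S_n/\sqrt n$. We write $G$ for the standard Brownian bridge, $\Rightarrow$ for convergence in law in the Skorokhod space $\mathbb D=\mathbb D[0,1]$, and $\|\cdot\|$ for the supremum norm on $[0,1]$.

**Theorem** (Bertoin [6]). *As $n\to\infty$, the following hold.*

*(i) If $p<1/2$, then $\hat G_n\Rightarrow G/\sqrt{1-2p}$.*

*(ii) If $p=1/2$, then $\hat G_n/\sqrt{\log n}\Rightarrow G$.*

*(iii) If $p>1/2$, then the limits $X_j=\lim_n n^{-p}N_j(n)$ exist almost surely, $\mathbb E\sum_jX_j^2<\infty$, and*
$$n^{1/2-p}\,\hat G_n\longrightarrow B^{(p)}:=\sum_{j\ge1}X_j\,e_j\qquad\text{in probability in }\mathbb D .$$

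The sequence $(X_j)$ depends only on the labels, so it is independent of $(U_j)$. Thus $B^{(p)}$ is the bridge with exchangeable increments defined in [6]. The existence of the $X_j$ and the convergence of the series are proved below. The case $p=0$ is Donsker's theorem, which is reproved and not assumed.

### Previous work

The only complete proof that I know of is Bertoin's [6]. It applies Kallenberg's convergence criterion for processes with exchangeable increments [11] to the representation (1). This requires limit theorems for the cluster sizes $N_j(n)$, which are obtained differently in each regime.

- For $p<1/2$, the Yule–Simon law of large numbers for cluster sizes is strengthened to a weighted $L^1$ convergence.
- For $p=1/2$, a Yule process time change and a quadratic variation estimate control $\sum_jN_j(n)^2$. Third moment bounds control $\max_jN_j(n)$.
- For $p>1/2$, a limit theorem and a moment formula for percolation on random recursive trees are taken from [2].

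Other work offers two ways to shorten parts (i) and (ii). The first is to obtain the cluster estimates from Hu's bounds [9] on the means of $\sum_jN_j(n)^l$ and the variance of $\sum_jN_j(n)^2$. Kallenberg's theorem is still needed.

The second is to obtain the finite-dimensional limits from martingale central limit theory, as has been done for reinforced walks and urns [8, 3, 5, 10]. One must then add a general tightness theorem, for exchangeable increments [11] or for martingales [12, 1]. In a related direction, Bertenghi [4] derives a second-order refinement of (iii) from a limit theorem for reinforced walks.

### What is new

The contribution is a proof of all three parts from Lemmas 1 and 2 below, each proved from scratch. It needs none of the general theorems just mentioned.

- Parts (i) and (ii) have one common proof, which uses **no estimate on the cluster sizes**. It uses only their independence from the $U_j$.
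- Part (iii), including the construction and identification of the limit, follows from the same maximal inequality and the same variance bound as (i) and (ii).
- In (iii) we obtain more than is stated in [6]: $\|n^{1/2-p}\hat G_n-B^{(p)}\|\to0$ in $L^2$ and almost surely.

The individual devices are known. The representation (1) is from [6]. The martingale in $n$ is the one used in [8, 3, 4, 5], and compensating an exponential is a standard way to prove asymptotic normality. The martingale in $x$ is classical for i.i.d. samples [13]. The idea that martingale structure upgrades finite-dimensional convergence appears in [12, 1].

### Facts used

Besides the estimate $\Gamma(n+p)/\Gamma(n)\sim n^p$, we use the following textbook facts.

**(A)** If $M$ is a right-continuous martingale or nonnegative submartingale and $q>1$, then $\mathbb E\sup_{s\le t}|M_s|^q\le(\frac q{q-1})^q\,\mathbb E|M_t|^q$ (Doob). A nonnegative submartingale bounded in $L^2$ converges almost surely and in $L^2$.

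**(B)** If the moment generating functions of a sequence of random vectors converge everywhere to that of a Gaussian vector, then the vectors converge to it in law, and all moments converge.

**(C)** Convergence in law in a metric space can be tested on bounded Lipschitz functions. The Skorokhod distance is at most the uniform distance.

## 2. The martingale in $n$

Set
$$a_n=\frac{\Gamma(n+p)}{\Gamma(n)},\qquad v_n=\sum_{k=1}^na_k^{-2},\qquad s_n=a_n\sqrt{v_n}.$$
Then $a_{n+1}=(1+p/n)a_n$ and $a_n\sim n^p$. Hence $v_\infty:=\lim v_n$ is finite exactly when $p>1/2$, and
$$s_n^2\sim\frac n{1-2p}\quad(p<1/2),\qquad\qquad s_n^2\sim n\log n\quad(p=1/2). \tag{2}$$

For a bounded Borel function $f:[0,1]\to\mathbb R$, let $T_n(f)=\sum_{i\le n}\big(f(\hat U_i)-\int f\big)$. Let $\mathcal F_n=\sigma(\hat U_1,\dots,\hat U_n)$, with $\mathcal F_0$ trivial. The next observation is a uniformly chosen past observation with probability $p$, and a fresh uniform variable otherwise. Therefore
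$$\mathbb E[f(\hat U_{n+1})\mid\mathcal F_n]=\int f+\frac pn\,T_n(f). \tag{3}$$

Consider the martingale differences $D_k=f(\hat U_k)-\mathbb E[f(\hat U_k)\mid\mathcal F_{k-1}]$. We have $T_1(f)=D_1$, and (3) gives $T_{n+1}(f)=(1+p/n)T_n(f)+D_{n+1}$. The $D_k$ are orthogonal and $\mathbb ED_k^2\le\|f\|^2$, so
$$T_n(f)=a_n\sum_{k=1}^n\frac{D_k}{a_k},\qquad\qquad \mathbb E\,T_n(f)^2\le\|f\|^2s_n^2. \tag{4}$$

**Lemma 1.** *Let $p\le1/2$, let $f$ be bounded and Borel, and put $\sigma^2=\int f^2-(\int f)^2$. Then $\mathbb E\,e^{T_n(f)/s_n}\to e^{\sigma^2/2}$.*

*Proof.* Since $s_n=o(n)$, applying (3) and (4) to both $f$ and $f^2$ gives
$$V_k:=\mathbb E[D_k^2\mid\mathcal F_{k-1}]=\mathbb E[f^2(\hat U_k)\mid\mathcal F_{k-1}]-\mathbb E[f(\hat U_k)\mid\mathcal F_{k-1}]^2\longrightarrow\sigma^2\quad\text{in }L^1.$$
By (4), $Y_n:=T_n(f)/s_n=\sum_{k\le n}w_{nk}D_k$, where $w_{nk}=1/(a_k\sqrt{v_n})$. These weights satisfy $\sum_{k\le n}w_{nk}^2=1$, and $\max_kw_{nk}=w_{n1}\to0$ because $v_n\to\infty$.

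The $D_k$ are conditionally centred and bounded by $2\|f\|$. So Taylor's formula gives
$$A_n:=\sum_{k=1}^n\log\mathbb E[e^{w_{nk}D_k}\mid\mathcal F_{k-1}]=\frac12\sum_{k=1}^nw_{nk}^2V_k+O(w_{n1}),$$
where the implied constant depends only on $\|f\|$. Thus the $A_n$ are bounded by a deterministic constant, and $A_n\to\sigma^2/2$ in $L^1$.

Successive conditioning gives $\mathbb E\,e^{Y_n-A_n}=1$, and hence $\sup_n\mathbb E\,e^{Y_n}<\infty$. The same argument for $2f$ gives $\sup_n\mathbb E\,e^{2Y_n}<\infty$. By Cauchy–Schwarz and bounded convergence,
$$\mathbb E\,e^{Y_n}-e^{\sigma^2/2}=\mathbb E\big[e^{Y_n}\big(1-e^{\sigma^2/2-A_n}\big)\big]\longrightarrow0.\qquad\blacksquare$$

## 3. The martingale in $x$

For a path $Z$ and an integer $m\ge2$, define the step function $Z^{[m]}(x)=Z(\lfloor mx\rfloor/m)$.

**Lemma 2.** *Let $Z=\sum_{j=1}^rb_je_j$, where the real random vector $(b_1,\dots,b_r)$ is independent of $(U_j)$. For all $m\ge2$ and $q\ge2$,*
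$$\mathbb E\|Z-Z^{[m]}\|^q\le4^q\,m\,\mathbb E|Z(1/m)|^q. \tag{5}$$
*Moreover,*
$$\mathbb E\|Z\|^2\le16\sum_{j=1}^r\mathbb E\,b_j^2. \tag{6}$$

*Proof.* By conditioning, we may assume that the $b_j$ are deterministic. For $x\le y<1$ we have $\mathbb P(U_j>y\mid U_j>x)=(1-y)/(1-x)$. Hence the processes
$$\frac{e_j(x)}{1-x}=1-\frac{\mathbf 1_{\{U_j>x\}}}{1-x},\qquad0\le x<1,$$
are independent right-continuous martingales, and $Z(x)/(1-x)$ is a martingale in their joint filtration. By (A),
$$\mathbb E\sup_{x\le1/m}|Z(x)|^q\le2^q\,\mathbb E\Big|\frac{Z(1/m)}{1-1/m}\Big|^q\le4^q\,\mathbb E|Z(1/m)|^q.$$
For $0\le k<m$, the variables $U_j-k/m \pmod 1$ are again i.i.d. uniform. So the process $\big(Z(k/m+x)-Z(k/m)\big)_{0\le x\le1/m}$ has the same law as $(Z(x))_{0\le x\le1/m}$. Summing the last bound over the $m$ values of $k$ proves (5).

Since $Z(0)=Z(1)=0$ almost surely, we have $\|Z\|\le\|Z-Z^{[2]}\|+|Z(1/2)|$. So (5) with $m=q=2$ gives $\mathbb E\|Z\|^2\le(\sqrt{32}+1)^2\,\mathbb EZ(1/2)^2$. As $\mathbb EZ(1/2)^2=\frac14\sum_jb_j^2$, this proves (6). $\blacksquare$

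## 4. Proof of the theorem

### Parts (i) and (ii)

Let $p\le1/2$ and $Z_n=S_n/s_n$. By (2), it suffices to show that $Z_n\Rightarrow G$.

Apply Lemma 1 to a finite sum $f=\sum_it_i\mathbf 1_{[0,x_i]}$. For this $f$,
$$T_n(f)/s_n=\sum_it_iZ_n(x_i),\qquad\sigma^2=\sum_{i,j}t_it_j(x_i\wedge x_j-x_ix_j)=\operatorname{Var}\sum_it_iG(x_i).$$
By (B), the finite-dimensional distributions of $Z_n$ converge to those of $G$, together with their moments. In particular, $Z_n^{[m]}\Rightarrow G^{[m]}$ for each $m$. By (1), Lemma 2 applies to $Z_n$, and (5) with $q=4$ gives
$$\limsup_n\mathbb E\|Z_n-Z_n^{[m]}\|^4\le4^4\,m\,\mathbb E\,G(1/m)^4\le768/m.$$
Hence, for every bounded $1$-Lipschitz function $H$ on $\mathbb D$,
$$\limsup_n|\mathbb EH(Z_n)-\mathbb EH(G)|\le(768/m)^{1/4}+|\mathbb EH(G^{[m]})-\mathbb EH(G)|.$$
The right side tends to $0$ as $m\to\infty$, because $G$ has continuous paths. By (C), $Z_n\Rightarrow G$. $\blacksquare$

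### Part (iii)

Let $p>1/2$ and $X_j(n)=N_j(n)/a_n$. Given $J_1,\dots,J_n$, the label $j$ is copied at the next step with probability $pN_j(n)/n$. Thus
$$\mathbb E[N_j(n+1)\mid J_1,\dots,J_n]\ge(1+p/n)N_j(n),$$
so $(X_j(n))_{n\ge1}$ is a nonnegative submartingale.

Take $f=\mathbf 1_{[0,1/2]}-\mathbf 1_{(1/2,1]}$. Then $T_n(f)=\sum_jN_j(n)f(U_j)$, where the $f(U_j)$ are independent fair signs, independent of the labels. So (4) gives
$$\sum_j\mathbb EX_j(n)^2=a_n^{-2}\,\mathbb E\,T_n(f)^2\le v_\infty<\infty.$$
Each term on the left is nondecreasing in $n$, so $\sum_j\sup_n\mathbb EX_j(n)^2\le v_\infty$. By (A), each $X_j(n)$ converges almost surely and in $L^2$. Its limit is $X_j=\lim_nn^{-p}N_j(n)$, and $\sum_j\mathbb EX_j^2\le v_\infty$. Dominated convergence in $j$ gives
$$\sum_j\mathbb E\big(X_j(n)-X_j\big)^2\longrightarrow0. \tag{7}$$
(Statement (7) is due to Businger [7]; see also [6].)

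By (6), the partial sums of $\sum_jX_je_j$ are Cauchy for the norm $(\mathbb E\|\cdot\|^2)^{1/2}$. They therefore converge in this norm to a process $B^{(p)}$, which is càdlàg because a subsequence converges uniformly almost surely. Now apply (6) with $b_j=X_j(n)-X_j$ and let $r\to\infty$. With (1) and (7), this gives
$$\mathbb E\|S_n/a_n-B^{(p)}\|^2\le16\sum_j\mathbb E\big(X_j(n)-X_j\big)^2\longrightarrow0. \tag{8}$$
Since $a_n\sim n^p$ and $n^{-p}S_n=n^{1/2-p}\hat G_n$, we obtain $\mathbb E\|n^{1/2-p}\hat G_n-B^{(p)}\|^2\to0$. This implies convergence in probability in $\mathbb D$. $\blacksquare$

## 5. Two remarks

**Order of summation.** In [6], a series such as $B^{(p)}$ may be summed in decreasing order of its coefficients. This gives the same process. Indeed, for fixed $x$ and conditionally on $(X_j)$, the terms $X_je_j(x)$ are orthogonal with summable variances, so their sum does not depend on the order. Two càdlàg processes that agree almost surely at each $x$ are indistinguishable.

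**Almost sure convergence in (iii).** Put $M_n=S_n/a_n$. By (4), $(M_n(x))_n$ is an $(\mathcal F_n)$-martingale for each $x$. So for fixed $n$, the sequence $(\|M_l-M_n\|)_{l\ge n}$ is a submartingale, being a supremum over rational $x$ of submartingales. By (A) and (8),
$$\mathbb E\sup_{l\ge n}\|M_l-M_n\|^2\le4\,\mathbb E\|B^{(p)}-M_n\|^2\longrightarrow0.$$
The nonincreasing sequence $\sup_{k,l\ge n}\|M_k-M_l\|$ therefore tends to $0$ almost surely. Together with (8), this shows that $\|n^{1/2-p}\hat G_n-B^{(p)}\|\to0$ almost surely.

## References

The references are for credit and comparison. The proof relies on none of them.

1. D. Aldous, Stopping times and tightness II, *Ann. Probab.* 17 (1989), 586–595.
2. E. Baur and J. Bertoin, The fragmentation process of an infinite recursive tree and Ornstein–Uhlenbeck type processes, *Electron. J. Probab.* 20 (2015).
3. B. Bercu, A martingale approach for the elephant random walk, *J. Phys. A* 51 (2018), 015201.
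4. M. Bertenghi, Asymptotic normality of superdiffusive step-reinforced random walks, arXiv:2101.00906.
5. M. Bertenghi and A. Rosales-Ortiz, Joint invariance principles for random walks with positively and negatively reinforced steps, *J. Stat. Phys.* 189 (2022).
6. J. Bertoin, How linear reinforcement affects Donsker's theorem for empirical processes, *Probab. Theory Related Fields* 178 (2020), 1173–1192; arXiv:2005.11986.
7. S. Businger, The shark random swim (Lévy flight with memory), *J. Stat. Phys.* 172 (2018), 701–717.
8. C. C. Heyde, Asymptotics and criticality for a correlated Bernoulli process, *Aust. N. Z. J. Stat.* 46 (2004), 53–57.
9. Z. Hu, Berry–Esseen bounds for step-reinforced random walks, arXiv:2504.02502.
10. S. Janson, C. Mailler and D. Villemonais, Fluctuations of balanced urns with infinitely many colours, arXiv:2111.13571.
11. O. Kallenberg, Canonical representations and convergence criteria for processes with interchangeable increments, *Z. Wahrsch. Verw. Gebiete* 27 (1973), 23–36.
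12. R. M. Loynes, A criterion for tightness for a sequence of martingales, *Ann. Probab.* 4 (1976), 859–862.
13. G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics*, Wiley, 1986.
14. H. A. Simon, On a class of skew distribution functions, *Biometrika* 42 (1955), 425–440.
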